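\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\makeatletter
\def\section{\@startsection{section}{1}{\z@}{3.5ex plus 1ex minus .2ex}
    {2.3ex plus .2ex}{\centering\normalfont\large\bfseries\S\,}}
\makeatother

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\LND}{\operatorname{LND}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\begin{center}
{\large\bf A short proof of the triangularization theorem\\
for Lie algebras of locally nilpotent derivations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Throughout, $\K$ is a field of characteristic zero and $B$ is a commutative $\K$-domain of finite transcendence degree $n$, not necessarily finitely generated. We write $\LND(B)$ for the set of its locally nilpotent $\K$-derivations. A \emph{Lie subalgebra of $\LND(B)$} is a $\K$-subspace of $\operatorname{Der}_{\K}(B)$ that is closed under the commutator and lies in $\LND(B)$. For the polynomial algebra, the basic example is the triangular Lie algebra
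$$\T=\K\partial_{x_1}\oplus\K[x_1]\partial_{x_2}\oplus\ldots\oplus\K[x_1,\ldots,x_{n-1}]\partial_{x_n}.$$
Two conjectures about it go back to Freudenburg \cite[11.7]{Fr}.

\begin{conj}
No Lie subalgebra of $\LND(\K[x_1,\ldots,x_n])$ properly contains $\T$.
\end{conj}

\begin{conj}
Every maximal Lie subalgebra of $\LND(\K[x_1,\ldots,x_n])$ is carried to $\T$ by an automorphism of the polynomial algebra.
\end{conj}

Skutin \cite{Sk} proved the first conjecture, refuted the second for $n=3$, and found its correct form.

\begin{thm}[Skutin]\label{main}
For a maximal Lie subalgebra $\A$ of $\LND(\K[x_1,\ldots,x_n])$, being conjugate to $\T$ is equivalent to the equality $\bigcap_{D\in\A}\ker D=\K$.
\end{thm}

We give a short proof of this theorem and of its stronger version for an arbitrary $B$, which is \cite[Theorem 6]{Sk} and Theorem \ref{general} below.

The case of two variables over an algebraically closed field was settled earlier by Petravchuk and Sysak \cite{PS}. Later work on Lie subalgebras of $\LND(B)$ concerns their local nilpotence \cite{BPZ}, their solvability \cite{Pe,Be}, and applications to automorphism groups \cite{Pe,CDR}. The papers \cite{Pe,CDR} take the triangularization theorem from \cite{Sk}. The proof in \cite{Sk} rests on a theory of locally nilpotent \emph{sets} of derivations. It triangularizes such sets, shows that they can be recognized from their finite subsets, shows that their adjoint action is again locally nilpotent, and then applies Zorn's lemma.

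The present proof needs none of these steps. We run the classical argument for Engel's theorem on the vector space $B/\K$. The Lie algebra may be infinite-dimensional, and the new point is a substitute for its dimension: the dimension, over the fraction field of $B$, of a space of differential operators of order at most two. This produces the first coordinate $x_1$. The others come from the same theorem for $B/x_1B$.

The remaining ideas are old. Enlarging a subalgebra by an element of its normalizer is the usual step in Engel's theorem, and it is also used in \cite{Sk}. Replacing finite dimension by a bound on chains of annihilators is familiar from the theory of nil rings \cite{HS}. Formula \eqref{taylor} is a Lie algebra analogue of the Kaloujnine--Krasner embedding of a group extension into a wreath product.

\section{Auxiliary statements}

Our notation is as follows.

--- If $S$ is a set of linear operators and $v$ is a vector, then $\ker S=\bigcap_{D\in S}\ker D$ and $S(v)=\{D(v)\mid D\in S\}$.

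--- For operators $D$ and $E$ we put $(\ad D)(E)=[D,E]=DE-ED$.

--- $F$ is the fraction field of $B$.

\begin{definition}
A linear operator is \emph{locally nilpotent} if every vector is annihilated by some power of it.
\end{definition}

Every derivation of $B$ extends to $F$ by the quotient rule. We use one standard fact without proof: the $\K$-derivations of $F$ form an $F$-vector space of dimension $n$ \cite[Ch.~VIII, \S5]{La}. The next two lemmas are also standard \cite{Fr}; the first is known as the slice theorem.

\begin{lm}\label{slice}
Let $D\in\LND(B)$ and $x\in B$ satisfy $D(x)=1$, and put $C=\ker D$. Then $x$ is transcendental over $C$, $B=C[x]$, and $D=d/dx$.
\end{lm}

\begin{proof}
If $D^{m+1}(b)=0$, then $c=D^m(b)$ lies in $C$ and $D^m(b-cx^m/m!)=0$. So $b\in C[x]$ by induction on $m$. Applying $D^m$ to a relation $c_0+c_1x+\ldots+c_mx^m=0$ with $c_i\in C$ gives $c_m=0$, so there is no nontrivial relation. Finally, $D$ and $d/dx$ agree on $C$ and on $x$.
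\end{proof}

\begin{lm}\label{triang}
$\T$ is a Lie subalgebra of $\LND(\K[x_1,\ldots,x_n])$, and $\ker\T=\K$.
\end{lm}

\begin{proof}
Put $B_i=\K[x_1,\ldots,x_i]$. A derivation $D$ lies in $\T$ exactly when $D(x_i)\in B_{i-1}$ for all $i$. Such derivations preserve every $B_i$, so $\T$ is closed under the commutator. By the Leibniz rule, the elements annihilated by some power of $D\in\T$ form a subalgebra. If it contains $B_{i-1}$, then it contains $x_i$. Hence it equals $B_n$. The kernel of $\T$ is $\K$ because $\T$ contains all the $\partial_{x_i}$.
\end{proof}

\section{Basic properties of the action on $B/\K$}

In this section $\A$ is a Lie subalgebra of $\LND(B)$ with $\ker\A=\K$. It acts on the quotient vector space $V=B/\K$ by locally nilpotent operators.

\begin{definition}
For a Lie subalgebra $L\subseteq\A$, let $R(L)$ be the $F$-linear span of the compositions
$$ED\qquad(E\in\A,\ D\in L)$$
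in the space of all maps $B\to F$. Put $r(L)=\dim_F R(L)$.
\end{definition}

\begin{lm}\label{rank}
Let $M\subseteq L$ be Lie subalgebras of $\A$.
\begin{enumerate}
\item[\rm(a)] We have $r(L)\le n^2+n$.
\item[\rm(b)] If $M(v)=0$ and $L(v)\ne0$ for some $v\in V$, then $r(M)<r(L)$.
\end{enumerate}
\end{lm}

\begin{proof}
(a) Let $\partial_1,\ldots,\partial_n$ be an $F$-basis of the $\K$-derivations of $F$. If $D=\sum_i f_i\partial_i$ and $E=\sum_j g_j\partial_j$, then
$$ED=\sum_i E(f_i)\,\partial_i+\sum_{i,j}f_ig_j\,\partial_j\partial_i.$$
Thus $R(L)$ lies in the span of the restrictions to $B$ of the $n+n^2$ maps $\partial_i$ and $\partial_j\partial_i$.

(b) Let $b\in B$ represent $v$. Since $M(b)\subseteq\K$, every element of $R(M)$ vanishes at $b$. On the other hand, $D(b)\notin\K=\ker\A$ for some $D\in L$, and so $ED(b)\ne0$ for some $E\in\A$. Hence $R(M)\subsetneq R(L)$, and both dimensions are finite by (a).
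\end{proof}

\begin{thm}\label{engel}
Let $L\subseteq\A$ be a Lie subalgebra. Then every nonzero $L$-invariant subspace $W\subseteq V$ contains a nonzero vector annihilated by $L$.
\end{thm}

\begin{proof}
We argue by induction on $r(L)$. For $v\in W$ consider the Lie subalgebra $L_v=\{D\in L\mid D(v)=0\}$. By Lemma \ref{rank}(a) we can choose a nonzero $v\in W$ with $r(L_v)$ as large as possible. We claim that $L(v)=0$.

Suppose not, and put $M=L_v$. Then $r(M)<r(L)$ by Lemma \ref{rank}(b); when $r(L)=0$, this is already a contradiction. Since $M(v)=0$, we have
\begin{equation}\label{comm}
D(E(v))=[D,E](v)\qquad\text{for all }D\in M,\ E\in L.
\end{equation}
So the nonzero subspace $L(v)\subseteq V$ is $M$-invariant. The induction hypothesis, applied to $M$ and $L(v)$, gives $E\in L$ such that $E(v)$ is nonzero and is annihilated by $M$.

By \eqref{comm}, this $E$ satisfies $[M,E]\subseteq M$. Hence, if $M$ annihilates a vector $u$, it also annihilates $E(u)$:
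$$D(E(u))=E(D(u))+[D,E](u)=0\qquad(D\in M).$$
Therefore $M$ annihilates all the vectors $v,E(v),E^2(v),\ldots$ of $W$. As $E$ is locally nilpotent, this sequence has a last nonzero term $w$, and $L_w$ contains both $M$ and $E$. Since $M(v)=0$ and $E(v)\ne0$, Lemma \ref{rank}(b) applied to $M\subseteq L_w$ gives $r(L_w)>r(M)=r(L_v)$. This contradicts the choice of $v$.
\end{proof}

\section{Proof of Theorem \ref{main}}

As in \cite{Sk}, Theorem \ref{main} follows from a statement in which $\A$ need not be maximal and $B$ is not assumed to be a polynomial algebra.

\begin{thm}[Skutin]\label{general}
Let $\A$ be a Lie subalgebra of $\LND(B)$ with $\ker\A=\K$. Then $B$ is generated over $\K$ by algebraically independent elements $x_1,\ldots,x_n$ such that
$$\A(x_i)\subseteq\K[x_1,\ldots,x_{i-1}]\qquad(1\le i\le n).$$
In other words, $\A\subseteq\T$ in these coordinates.
\end{thm}

\begin{proof}
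We argue by induction on $n$. If $n=0$, then $B$ has no nonzero $\K$-derivations, so $B=\ker\A=\K$.

Let $n>0$. Theorem \ref{engel} for $L=\A$ and $W=B/\K$ gives $x_1\in B\setminus\K$ with $\A(x_1)\subseteq\K$. Since $x_1\notin\ker\A$, some $D\in\A$ satisfies $D(x_1)=1$. By Lemma \ref{slice}, $B=C[x_1]$ is a polynomial ring over the domain $C=\ker D$, which has transcendence degree $n-1$. The Lie subalgebra $M=\{E\in\A\mid E(x_1)=0\}$ satisfies
$$\A=\K D\oplus M,\qquad [D,M]\subseteq M.$$
The first relation holds because $\A(x_1)\subseteq\K$, and the second because $[D,E](x_1)=-E(1)=0$ for $E\in M$.

Each $E\in M$ preserves the ideal $x_1B$, so it induces a locally nilpotent derivation $\overline E$ of $B/x_1B\cong C$. Explicitly, for $c\in C$ the element $\overline E(c)$ is the constant term of $E(c)\in C[x_1]$. The map $E\mapsto\overline E$ is a homomorphism of Lie algebras, so its image $\overline M$ is a Lie subalgebra of $\LND(C)$.

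For $E\in M$ put $E_k=(\ad D)^k(E)\in M$. If $c\in C$, then $D(c)=0$, whence $E_{k+1}(c)=D(E_k(c))$ and $E_k(c)=D^k(E(c))$. Since $D=d/dx_1$, Taylor's formula for the polynomial $E(c)$ is the finite sum
\begin{equation}\label{taylor}
E(c)=\sum_{k\ge0}\overline{E_k}(c)\,\frac{x_1^k}{k!}\qquad(E\in M,\ c\in C).
\end{equation}

By \eqref{taylor}, every $c\in\ker\overline M$ is annihilated by $M$. It is also annihilated by $D$, so $\ker\overline M=\K$. The induction hypothesis now gives algebraically independent generators $x_2,\ldots,x_n$ of $C$ with $\overline M(x_i)\subseteq\K[x_2,\ldots,x_{i-1}]$. Then $x_1,\ldots,x_n$ are algebraically independent generators of $B$. For $i\ge2$ we have $D(x_i)=0$, and \eqref{taylor} gives $M(x_i)\subseteq\K[x_1,\ldots,x_{i-1}]$. Together with $\A(x_1)\subseteq\K$, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\A$ is conjugate to $\T$, then $\ker\A=\K$ by Lemma \ref{triang}. Conversely, let $\ker\A=\K$. Take the generators $y_1,\ldots,y_n$ of $\K[x_1,\ldots,x_n]$ given by Theorem \ref{general}, and let $\varphi$ be the automorphism with $\varphi(x_i)=y_i$. Then $\A\subseteq\varphi\T\varphi^{-1}$. By Lemma \ref{triang}, the right-hand side is a Lie subalgebra of $\LND(\K[x_1,\ldots,x_n])$. Since $\A$ is maximal, the two are equal.
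\end{proof}

\section{Proof of Conjecture 1}

For completeness we recall how \cite{Sk} deduces the first conjecture from Theorem \ref{main}.

\begin{thm}[Skutin]
Conjecture 1 holds for every $n$.
\end{thm}

\begin{proof}
The union of a nonempty chain of Lie subalgebras of $\LND(\K[x_1,\ldots,x_n])$ is again such a subalgebra. By Zorn's lemma, $\T$ therefore lies in a maximal one, say $\A$. Then $\ker\A=\K$, so $\A$ is conjugate to $\T$ by Theorem \ref{main}. Conjugation preserves maximality, and hence $\T$ is maximal.
\end{proof}

\end{document}
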